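\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.3ex}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{open}[thm]{Open Problem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{inv*}{Invariant}

\begin{document}
\title{\bf Region intersection graphs,\\ quasi-isometries, and blocking partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
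\maketitle

\begin{abstract}
We prove that every region intersection graph over a $K_t$-minor-free graph $G$ is quasi-isometric to a minor of $G$, with constants that depend only on $t$. So for every graph $H$, region intersection graphs over $H$-minor-free graphs satisfy the conclusion of the fat minor conjecture of Georgakopoulos and Papasoglu, which is false in general. This extends to every proper minor-closed class the theorem, due to Davies and to Chang, Conroy, Tan and Zheng, that string graphs are quasi-isometric to planar graphs. For string graphs themselves, we reduce Davies' constants $23\,660\,800$ and $162\,828$ to $952$ and $28$. On a surface of Euler genus $g$, our constants are linear in $g$.

The main tool resembles the blocking partitions of Distel, Hickingbotham, Seweryn and Wood but needs no bound on the degree. Given any cover of a $K_t$-minor-free graph by connected regions, we partition the graph into connected parts so that any two vertices in one part are joined by a short chain of regions, and any two vertices in one region are joined by a short chain of parts.
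\end{abstract}

\section{Introduction}
\label{Introduction}

Coarse graph theory seeks to replace a given graph by a simpler one with roughly the same distances. The usual notion of similarity is quasi-isometry\footnote{For $M\ge1$ and $A\ge0$, a graph $G$ is \defn{$(M,A)$-quasi-isometric} to a graph $H$ if there is a map $\phi\colon V(G)\to V(H)$ such that $M^{-1}\dist_G(u,v)-A\le \dist_H(\phi(u),\phi(v))\le M\dist_G(u,v)+A$ for all $u,v\in V(G)$, and every vertex of $H$ is at distance at most $A$ from $\phi(V(G))$.}. A prominent example concerns \defn{string graphs}, the intersection graphs of curves in the plane. String graphs can be dense, yet Davies~\cite{Davies} proved that their distances are those of planar graphs up to constant factors.

\begin{thm}[\cite{Davies}]
\label{DaviesThm}
For every string graph $S$ there is a planar graph $H$ with $V(H)=V(S)$ such that for all $x,y\in V(S)$,
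\[\tfrac{1}{23\,660\,800}\dist_S(x,y)\le \dist_H(x,y)\le 162\,828\,\dist_S(x,y).\]
\end{thm}

Independently, Chang, Conroy, Tan and Zheng~\cite{CCTZ} showed that string graphs have edge-weighted planar emulators with constant distortion. Theorem~\ref{DaviesThm} has since been used to obtain a coarse Menger theorem for string graphs~\cite{Liu} and to characterise the graphs that are quasi-isometric to planar graphs~\cite{GM}.

Lee~\cite{Lee} introduced the following generalisation of string graphs. A graph $S$ is a \defn{region intersection graph} over a graph $G$ if there are non-empty connected subgraphs $(R_x:x\in V(S))$ of $G$, called \defn{regions}, such that distinct $x,y\in V(S)$ are adjacent exactly when $R_x$ and $R_y$ share a vertex. String graphs are the region intersection graphs over planar graphs. Region intersection graphs over $K_t$-minor-free graphs are known to share several properties with string graphs, including separator theorems~\cite{Lee} and padded decompositions~\cite{DRSW}.

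These graphs are also a test case for the fat minor conjecture of Georgakopoulos and Papasoglu~\cite{GP}. This conjecture says that every graph with no $K$-fat $H$ minor\footnote{Roughly, this is a model of $H$ whose branch sets and branch paths are pairwise at distance at least $K$, except where they are required to meet. Fat minors are not used in our proofs.} is $(M,A)$-quasi-isometric to an $H$-minor-free graph, where $M$ and $A$ depend only on $H$ and $K$. It is false in general~\cite{DHIM}, even if one only asks for a quasi-isometry to a graph excluding some larger minor~\cite{AD}. A region intersection graph over an $H$-minor-free graph does not contain the $1$-subdivision of $H$ as an induced minor (see~\cite{Lee}), so it has no $3$-fat $H$ minor. Theorem~\ref{DaviesThm} confirms the prediction of the conjecture over planar graphs. The proofs in~\cite{Davies,CCTZ} depend on planarity, and they leave the following problem open.

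\begin{ques}
\label{MainQuestion}
For every graph $H$, are there constants $M,A$ such that every region intersection graph over an $H$-minor-free graph is $(M,A)$-quasi-isometric to an $H$-minor-free graph?
\end{ques}

We show that the answer is yes. Moreover, the target can be taken to be a minor of the graph that hosts the regions.

\begin{thm}
\label{Main}
For every integer $t\ge4$ and every $K_t$-minor-free graph $G$, every region intersection graph over $G$ is $(t^t,t^t)$-quasi-isometric to a minor of $G$.
\end{thm}

Question~\ref{MainQuestion} follows by taking $t=\max\{4,|V(H)|\}$. As in Theorem~\ref{DaviesThm}, we can also keep the vertex-set and remove the additive error.

\begin{thm}
\label{MainLipschitz}
For every integer $t\ge4$ and every region intersection graph $S$ over a $K_t$-minor-free graph, there is a $K_t$-minor-free graph $H$ with $V(H)=V(S)$ such that for all $x,y\in V(S)$,
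\[t^{-2t}\dist_S(x,y)\le\dist_H(x,y)\le t^t\dist_S(x,y).\]
\end{thm}

Both theorems have versions for infinite graphs; see Section~\ref{Infinite}. It matters that $S$ is unweighted, since vertex-weighted string graphs do not embed into planar graphs with bounded distortion~\cite{DRSW}.

\subsection{String Graphs and Other Surfaces}

When the host graph embeds in a surface, the same method gives much smaller constants.

\begin{thm}
\label{MainGenus}
For every region intersection graph $S$ over a graph of Euler genus at most $g$, there is a graph $H$ of Euler genus at most $g$ with $V(H)=V(S)$ such that for all $x,y\in V(S)$,
\[\tfrac{1}{2176g+952}\dist_S(x,y)\le\dist_H(x,y)\le(64g+28)\dist_S(x,y).\]
\end{thm}

The case $g=0$ is Theorem~\ref{DaviesThm} with constants $952$ and $28$. Our proof does not use Theorem~\ref{DaviesThm}.

\subsection{Applications: Contractions and Approximate Distances}

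Georgakopoulos and Molinari~\cite{GM} deduced from Theorem~\ref{DaviesThm} that being quasi-isometric to a planar graph is preserved under contracting edges. They do this by viewing a contraction as an intersection graph. With Theorem~\ref{MainLipschitz}, their approach works for every excluded complete minor. A rescaling then makes the multiplicative constant independent of the quasi-isometry that we started with.

\begin{cor}
\label{Contraction}
For all $t\ge4$, $M\ge1$ and $A\ge0$ there exists $A'$ such that the following holds. If $F$ is $(M,A)$-quasi-isometric to a $K_t$-minor-free graph, and $F'$ is obtained from $F$ by contracting any (possibly empty) set of edges, then $F'$ is $(3t^{2t},A')$-quasi-isometric to a $K_t$-minor-free graph.
\end{cor}

\begin{proof}
Let $\psi$ be an $(M,A)$-quasi-isometry from $F$ to a $K_t$-minor-free graph $G$, and let $k:=\lceil M(2M+3A)\rceil$. For each edge $uv$ of $F$, fix a $\psi(u)$--$\psi(v)$ path $P_{uv}$ in $G$ of length at most $M+A$. Regard each vertex $Z$ of $F'$ as a connected set of vertices of $F$. Let $R_Z$ be the union of $\psi(Z)$ and all paths $P_{uv}$ with $u\in Z$. Then $R_Z$ is connected, and $R_Z$ meets $R_{Z'}$ whenever $ZZ'\in E(F')$. Conversely, if $R_Z$ meets $R_{Z'}$, then $\dist_G(\psi(Z),\psi(Z'))\le 2M+2A$, and so $\dist_{F'}(Z,Z')\le k$.

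Let $S$ be the intersection graph of the connected subgraphs $\bigcup\{R_{Z'}:\dist_{F'}(Z,Z')\le k\}$, where $Z\in V(F')$. Distinct vertices at distance at most $2k$ in $F'$ are adjacent in $S$, and vertices adjacent in $S$ are at distance at most $3k$ in $F'$. Hence $\frac1{3k}\dist_{F'}\le\dist_S\le\frac1{2k}\dist_{F'}+1$. Apply Theorem~\ref{MainLipschitz} to $S$, and replace each edge of the resulting graph by a path of length $k$. This gives a $K_t$-minor-free graph, and the inclusion of $V(F')$ into it is a $(3t^{2t},kt^t)$-quasi-isometry.
\end{proof}

Theorem~\ref{MainLipschitz} also transfers results on approximate distances. For fixed $t$, every $n$-vertex $K_t$-minor-free graph has a distance oracle with $O(n)$ space, constant query time and constant stretch~\cite{CCLMST}. Every connected $K_t$-minor-free graph also has a tree cover\footnote{This is a set of edge-weighted trees containing all the vertices, such that no tree shortens any distance, and each distance is preserved up to the stretch factor by some tree.} with three trees and constant stretch~\cite{LPTT}. By Theorem~\ref{MainLipschitz}, both statements hold for region intersection graphs over $K_t$-minor-free graphs.

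\subsection{Paper Outline}

The proofs are based on partitions that resemble blocking partitions, which Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} introduced to study the product structure of powers of planar graphs. Section~\ref{Preliminaries} gives definitions and two elementary lemmas. Section~\ref{Blocking} defines blocking partitions for regions, states our results about them (Theorems~\ref{BlockingMinor} and~\ref{BlockingGenus}), and deduces Theorems~\ref{Main}--\ref{MainGenus}. The partition is constructed in Section~\ref{Chordal} and analysed in Section~\ref{Analysis}. Surfaces are treated in Section~\ref{Surfaces} and infinite graphs in Section~\ref{Infinite}. Section~\ref{Reflections} discusses the limits of the method, and Section~\ref{OpenProblems} lists open problems.

\section{Preliminaries}
\label{Preliminaries}

Graphs are simple, and they are finite except in Section~\ref{Infinite}. Vertices in different components are at distance $\infty$. Let $G$ be a graph. A set $U\subseteq V(G)$ is \defn{connected} if $G[U]$ is connected, and $N(U)$ is the set of vertices outside $U$ with a neighbour in $U$. Two disjoint sets are \defn{adjacent} if an edge joins them. We often identify a path or a component with its vertex-set. For vertices $u,v$ of a path $Q$, the subpath between them is $uQv$.

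A partition $\PP$ of $V(G)$ into non-empty \defn{parts} is \defn{connected} if each part is connected. The \defn{quotient} $G/\PP$ has the parts as vertices, and an edge between every two adjacent parts. If $\PP$ is connected, then $G/\PP$ is a minor of $G$.

A \defn{cover} of $G$ is a family $\RR$ of non-empty connected subgraphs, called \defn{regions}, such that every vertex and every edge of $G$ is in some region. A \defn{strand} is a path that is a subgraph of some region. Subpaths of strands are strands, and so are all paths of length $0$ or $1$. Any two vertices of a region are the ends of a strand.

For $U\subseteq V(G)$ and $u,v\in U$, let $\delta_U(u,v)$ be the least $k\ge0$ such that some $u$--$v$ walk in $G[U]$ is a concatenation of $k$ strands, or $\infty$ if there is no such walk. The function $\delta_U$ satisfies the triangle inequality, and it is finite if $U$ is connected. Write $\delta:=\delta_{V(G)}$, and note that $\delta\le\delta_U$ on $U$.

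Let $D$ be a connected set and let $r\in D$. The \defn{layering} of $D$ from $r$ assigns to each $v\in D$ the \defn{level} $\lambda(v):=\delta_D(r,v)$. Levels of vertices on one strand in $G[D]$ differ by at most $1$. A path in $G[D]$ is \defn{vertical} if $\lambda$ is monotone along it, and $\delta_D(u,v)\le|\lambda(u)-\lambda(v)|+1$ for all of its vertices $u,v$. Subpaths of vertical paths are vertical.

\begin{lem}
\label{Vertical}
For every $v\in D$ there is a vertical $v$--$r$ path.
\end{lem}

\begin{proof}
Let $k:=\lambda(v)$ and $v_k:=v$. Given a vertex $v_i$ of level $i\ge1$, there is a strand in $G[D]$ from $v_i$ to a vertex of level $i-1$. All of its vertices have level $i$ or $i-1$. Let $W_i$ be its initial segment up to the first vertex $v_{i-1}$ of level $i-1$. All vertices of $W_i-v_{i-1}$ have level $i$. So the concatenation of $W_k,\dots,W_1$ is a $v$--$r$ path along which $\lambda$ is monotone. The subpath between a vertex of level $i$ and a vertex of level $j\le i$ is a concatenation of at most $i-j+1$ subpaths of these strands.
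\end{proof}

The next standard observation is needed only for the planar constants.

\begin{lem}
\label{Separate}
Let $X_1,X_2,D$ be pairwise disjoint and pairwise adjacent connected sets in a planar graph $G$. Then there are vertices $a_1\in D\cap N(X_1)$ and $a_2\in D\cap N(X_2)$ such that for every $a_1$--$a_2$ path $P$ in $G[D]$, no component of $G[D]-V(P)$ is adjacent to both $X_1$ and $X_2$.
\end{lem}

\begin{proof}
In $G[X_1\cup X_2\cup D]$, contract each $X_i$ to a vertex $x_i$, and embed the resulting simple graph in the plane. The edge $x_1x_2$ is in a cycle, so it is incident with two distinct faces $F_1,F_2$. For $i\in\{1,2\}$, let $x_ia_i$ be the edge next to $x_1x_2$ at $x_i$ on the boundary of $F_i$. Then $a_i\in D$. Given $P$, join the midpoint of $x_1x_2$ to $a_1$ through $F_1$ and to $a_2$ through $F_2$. With $P$, this forms a simple closed curve that crosses $x_1x_2$ once, and otherwise meets the graph only in $P$. This curve separates $x_1$ from $x_2$, and the lemma follows.
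\end{proof}

\section{Blocking Partitions}
\label{Blocking}

Distel et al.~\cite{DHSW} call a connected partition $\ell$-blocking if every path of length greater than $\ell$ has two vertices in one part. Their idea is to contract such a partition. If the parts are small, then little is lost and the graph stays in its minor-closed class, while every long path gets shorter. In this way they reduce the radius of a shallow minor to an absolute constant.

Our partitions shrink regions in a similar way. There are two differences, because the host graph has unbounded degree and the regions have unbounded radius. First, the size of a part is measured with $\delta$, not by counting vertices. Second, a single contraction must shorten every strand to bounded length.

Let $\RR$ be a cover of a graph $G$, and let $\PP$ be a connected partition of $G$. The \defn{spread} of $\PP$ is the maximum of $\delta(u,v)$ over all $u,v$ in a common part. We say that $\PP$ is \defn{$\ell$-blocking for $\RR$} if any two parts that meet a common region are at distance at most $\ell$ in $G/\PP$. In this form, the notion is also an analogue for regions of the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST}. Partitions of this kind underlie the planar results in~\cite{CCTZ,Davies} as well.

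Our main technical result is the following.

\begin{thm}
\label{BlockingMinor}
Let $\RR$ be a cover of a graph $G$.
\begin{enumerate}[(a)]
\item If $G$ is $K_t$-minor-free, where $t\ge4$, then $G$ has a connected partition with spread at most $8(t-3)(t-2)^2+1$ that is $(2(t-2)^{t-1}-3)$-blocking for $\RR$.
\item If $G$ is planar, then $G$ has a connected partition with spread at most $33$ that is $13$-blocking for $\RR$.
\end{enumerate}
\end{thm}

Part (b) extends to surfaces with no increase in the spread.

\begin{thm}
\label{BlockingGenus}
For every cover $\RR$ of a graph $G$ of Euler genus at most $g$, there is a connected partition of $G$ with spread at most $33$ that is $(32g+13)$-blocking for $\RR$.
\end{thm}

We now derive the results of Section~\ref{Introduction} from these theorems. For integers $\ell,w\ge1$, an \defn{$(\ell,w)$-sketch} of a graph $S$ is a graph $J$ with a map $\phi\colon V(S)\to V(J)$ such that:
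\begin{enumerate}[(S1)]
\item $\dist_J(\phi(x),\phi(y))\le2\ell$ for every edge $xy$ of $S$;
\item $\dist_S(x,y)\le(w+1)(\dist_J(\phi(x),\phi(y))+1)$ for all $x,y\in V(S)$; and
\item every vertex of $J$ is at distance at most $\ell$ from $\phi(V(S))$.
\end{enumerate}
Such a map $\phi$ is a $(\max\{2\ell,w+1\},\ell)$-quasi-isometry.

\begin{lem}
\label{PartitionToSketch}
Let $S$ be the intersection graph of a cover $\RR=(R_x:x\in V(S))$ of $G$. If $\PP$ has spread at most $w$ and is $\ell$-blocking for $\RR$, then $G/\PP$ is an $(\ell,w)$-sketch of $S$.
\end{lem}

\begin{proof}
For each $x\in V(S)$, choose $v_x\in V(R_x)$, and let $\phi(x)$ be the part containing $v_x$. Every part that meets $R_x$ is at distance at most $\ell$ from $\phi(x)$. This gives (S1) and (S3). For (S2), suppose that $\phi(x)$ and $\phi(y)$ are joined by a path of length $k$ in $G/\PP$. This path has $k+1$ parts, and each edge of $G$ is a strand, so $n:=\delta(v_x,v_y)\le(k+1)w+k$. Take a $v_x$--$v_y$ walk made of $n$ strands, and a region containing each strand. Together with $R_x$ and $R_y$, these regions show that $\dist_S(x,y)\le n+1\le(w+1)(k+1)$.
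\end{proof}

\begin{lem}
\label{SketchToLipschitz}
If $J$ is an $(\ell,w)$-sketch of $S$, then there is a graph $H$ with $V(H)=V(S)$, obtained from a minor of $J$ by adding vertices of degree $1$, such that
\[\tfrac{1}{(w+1)(2\ell+2)}\dist_S\le\dist_H\le(2\ell+2)\dist_S.\]
\end{lem}

\begin{proof}
Assign each vertex of $J$ to a nearest vertex of $\phi(V(S))$, breaking ties by a fixed well-ordering. Let $C_z$ be the set of vertices assigned to $z$. If $v\in C_z$, then every shortest $v$--$z$ path lies in $C_z$, and it has length at most $\ell$ by (S3). Contract each $C_z$ to a single vertex, name this vertex after one element of $\phi^{-1}(z)$, and attach the other elements of $\phi^{-1}(z)$ to it as leaves. Call the resulting graph $H$.

If $xy\in E(S)$, then $\dist_H(x,y)\le2\ell+2$ by (S1). If $xy\in E(H)$, then $\dist_J(\phi(x),\phi(y))\le2\ell+1$, so $\dist_S(x,y)\le(w+1)(2\ell+2)$ by (S2). Summing along shortest paths completes the proof.
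\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main}--\ref{MainGenus}]
Let $S$ be a region intersection graph over $G$. Replace $G$ by the union of the regions, so that they form a cover.

If $G$ is $K_t$-minor-free, then by Theorem~\ref{BlockingMinor}(a) and Lemma~\ref{PartitionToSketch}, some minor of $G$ is an $(\ell,w)$-sketch of $S$ with
\[2\ell+2=4(t-2)^{t-1}-4\le t^t\quad\text{and}\quad w+1=8(t-3)(t-2)^2+2\le t^t.\]
This proves Theorem~\ref{Main}. Adding leaves creates no $K_t$ minor, so Lemma~\ref{SketchToLipschitz} gives Theorem~\ref{MainLipschitz}.

If $G$ has Euler genus at most $g$, then use Theorem~\ref{BlockingGenus} instead. Now $2\ell+2=64g+28$ and $w+1=34$. Taking minors and adding leaves do not increase the Euler genus, so Theorem~\ref{MainGenus} follows.
\end{proof}

\section{The Chordal Partition}
\label{Chordal}

This section constructs the partition for Theorem~\ref{BlockingMinor}. As in~\cite{DHSW}, the parts are pieces of larger connected sets, each built around a few shortest paths, whose quotient is chordal. We call the larger sets \defn{supernodes}. Partitions into such sets go back to Andreae~\cite{Andreae}; see also~\cite{AGGNT,HOQRS}. We also use an idea from the buffered cop decomposition of Chang et al.~\cite{CCLMST}. When a supernode loses contact with a component of the remaining graph, the younger supernodes grow into that component and form a buffer.

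For ordinary distances, a buffer can be shared out by giving each vertex to a nearest supernode. For $\delta$ this fails, since strands leading to different supernodes can cross arbitrarily often, and the resulting sets need not be connected. The new ingredient here is a way around this. We cut each supernode into parts \emph{before} it grows, making the parts long compared with all future growth. Then only boundedly many parts can compete for a strand (Claim~\ref{TwoParts}). The parts grow in rounds, and each round that fails to absorb the strand exposes a new competitor (Claim~\ref{Absorb}).

Fix a graph $G$ with a cover $\RR$. In case (a) of Theorem~\ref{BlockingMinor} let $(s,p):=(t-2,t-3)$, and in case (b) let $(s,p):=(2,1)$. In both cases $p=s-1\ge1$. Define
\[q:=2ps,\qquad \rho:=qs,\qquad \sigma:=2\rho+1.\]
A \defn{window} is a set $\{j\sigma,\dots,(j+1)\sigma-1\}$, where $j\ge0$ is an integer.

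Initially all vertices are \defn{unassigned}. Once a vertex is assigned to a part, it stays there. Each supernode is a union of at most $p$ \defn{arms}, and each arm is a union of parts. Supernodes are created one at a time, which orders them from \defn{oldest} to \defn{youngest}. All parts of a supernode $X$ are created together with $X$, and they may grow later. The initial vertex-set of a part $Z$ is its \defn{core} $Z^0$. When $X$ is created, it also receives a connected set $D(X)$, a layering of $D(X)$, and a list $L(X)$ of older supernodes. These never change.

The construction processes \defn{tasks}. A task is a pair $(D,L)$, where $D$ is a component of the subgraph induced by the unassigned vertices, and $L=(X_1,\dots,X_m)$ is a list of supernodes, oldest first. Between steps there is one pending task for each such component. At the start, these are the components of $G$ with empty lists. We maintain the following.

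\begin{inv*}
At all times:
\begin{enumerate}[(I1)]
\item every part and every supernode is connected, and for each part $Z$ of a supernode $X$ and each $u\in Z$, we have $u\in D(X)$ and $\delta_{D(X)}(u,Z^0)\le\rho$.
\end{enumerate}
For every pending task $(D,(X_1,\dots,X_m))$:
\begin{enumerate}[label=(I\arabic*),start=2]
\item $N(D)\subseteq X_1\cup\dots\cup X_m$, the supernodes $X_1,\dots,X_m$ are pairwise adjacent, and $D\subseteq D(X_i)$ for each $i$;
\item $m\le s+1$, and if $m=s+1$ then some $X_i$ is not adjacent to $D$;
\item if $u\in N(D)$ is in a part $Z$ of $X_i$, then $\delta_{D(X_i)}(u,Z^0)\le(s+1-i)q$.
\end{enumerate}
\end{inv*}

The invariant holds at the start. While there is a pending task $(D,L)$, say with $L=(X_1,\dots,X_m)$, apply whichever of the two steps below is appropriate. Each step assigns only vertices of $D$, so it does not affect (I2)--(I4) for the other pending tasks.

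\paragraph{Creating a supernode.} Suppose that every $X_i$ is adjacent to $D$. By (I3), $m\le s$. Choose $a_i\in D\cap N(X_i)$ for each $i\in\{1,\dots,m\}$. If $m=0$, choose any $a_1\in D$. In case (b) with $m=2$, choose $a_1,a_2$ as in Lemma~\ref{Separate}. Consider the layering of $D$ from $a_1$.

If $m\le1$, let $P_1$ be the one-vertex path $a_1$. Otherwise, let $P_1$ be a vertical $a_2$--$a_1$ path, which exists by Lemma~\ref{Vertical}. For $j=2,\dots,m-1$, follow a vertical path from $a_{j+1}$ to $a_1$, and let $P_j$ be the (possibly empty) segment before its first vertex in $P_1\cup\dots\cup P_{j-1}$. This gives at most $p$ disjoint vertical paths. Their union is connected and contains every $a_i$.

Create a supernode $X$ whose arms are initially the non-empty paths $P_j$. For each $j$ and each window, the vertices of $P_j$ with level in that window, if there are any, form a part. Each such part is a subpath of $P_j$. Set $D(X):=D$ and $L(X):=L$, and keep the layering. Replace $(D,L)$ by the tasks $(D',(X_1,\dots,X_m,X))$, where $D'$ ranges over the components of $G[D\setminus X]$.

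Properties (I1) and (I2) are immediate. Property (I4) holds because every vertex of $N(D')\setminus N(D)$ is in a core of $X$. For (I3), suppose that $m=s$. In case (a), if $D'$ were adjacent to all of $X_1,\dots,X_s,X$, then these $s+2=t$ sets would form a model of $K_t$. In case (b), $D'$ is not adjacent to both $X_1$ and $X_2$, by Lemma~\ref{Separate}.

\medskip
Before describing the second step, we record the reason for the choice of $\sigma$.

\begin{claim}
\label{TwoParts}
Suppose that \textup{(I1)} holds. Let $X$ be a supernode and let $Q$ be a strand in $G[D(X)]$. Then $Q$ meets at most two parts in each arm of $X$, and if it meets two, then they are adjacent. In particular, $Q$ meets at most $2p$ parts of $X$.
\end{claim}

\begin{proof}
In the layering of $D(X)$, the levels on $Q$ lie in $\{i,i+1\}$ for some $i$. If $Q$ meets a part $Z$ of $X$, then by (I1) some vertex of $Z^0$ has level in $\{i-\rho,\dots,i+1+\rho\}$. These $\sigma+1$ consecutive integers are contained in two consecutive windows. An arm has at most one part for each window. The cores of its parts for consecutive windows are consecutive subpaths of one vertical path, so they are adjacent.
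\end{proof}

\paragraph{Dropping a supernode.} Suppose that some $X_h$ is not adjacent to $D$, and fix such an $h$. The \defn{buffer} $B$ is the set of vertices $v\in D$ for which there is a strand from $v$ to a vertex of $X_{h+1}\cup\dots\cup X_m$ that has all of its other vertices in $D$. For each part $Z$ of a supernode $X_i$ with $i>h$, and each $v\in D(X_i)$, define the \defn{excess}
\[e_Z(v):=\delta_{D(X_i)}(v,Z^0)-(s+1-i)q.\]
This number does not change as $Z$ grows. Perform rounds $k=1,\dots,q$. In round $k$, repeat the following for as long as possible:
\begin{quote}
choose an unassigned vertex $v\in B$ and a part $Z$ of one of $X_{h+1},\dots,X_m$ such that $v$ has a neighbour in $Z$ and $e_Z(v)\le k$, and add $v$ to $Z$.
\end{quote}
Each addition keeps parts and supernodes connected. A vertex $v$ added to a part $Z$ of $X_i$ is in $D\subseteq D(X_i)$, and since $i\ge2$, it satisfies
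\begin{equation}
\label{Growth}
\delta_{D(X_i)}(v,Z^0)\le(s+1-(i-1))q\le sq=\rho.
\end{equation}
So (I1) holds throughout.

\begin{claim}
\label{Absorb}
After round $q$, every vertex of $B$ is assigned.
\end{claim}

\begin{proof}
Suppose that $v\in B$ is still unassigned. Let $Q$ be a strand from $v$ to a vertex $u_0\in X_{h+1}\cup\dots\cup X_m$ with $Q-u_0\subseteq D$. Subpaths of strands are strands, so $Q-u_0\subseteq B$. For $k\in\{1,\dots,q\}$, let $u_k$ be the first vertex of $Q$, starting from $v$, that is assigned at the end of round $k$. Let $v_k$ be the vertex just before $u_k$. For $k\in\{0,\dots,q\}$, let $Z_k$ be the part containing $u_k$.

We have $e_{Z_k}(u_k)\le k$. This follows from (I4) if $u_k=u_0$, and from the rule for adding vertices otherwise. Say $Z_k$ is a part of $X_i$. The strand $vQu_k$ lies in $D\cup\{u_k\}\subseteq D(X_i)$. Hence
\begin{equation}
\label{Eligible}
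e_{Z_k}(x)\le k+1\quad\text{for every vertex $x$ of $vQu_k$.}
\end{equation}
Let $0\le k<k'\le q$. At the end of round $k'$, the vertex $v_{k'}\in B$ is unassigned and has a neighbour in $Z_{k'}$. Since the round has ended, $e_{Z_{k'}}(v_{k'})>k'$. On the other hand, $v_{k'}$ lies on $vQu_k$, so $e_{Z_k}(v_{k'})\le k+1\le k'$ by \eqref{Eligible}. Thus $Z_k\ne Z_{k'}$, and $Q$ meets at least $q+1$ parts of $X_{h+1},\dots,X_m$.

For each $i>h$, the portion of $Q$ in $D(X_i)$ is $Q$ or $Q-u_0$. This is a strand, and it contains $Q\cap X_i$. By Claim~\ref{TwoParts}, $Q$ meets at most $2p$ parts of $X_i$. Since $m-h\le s$, it meets at most $2ps=q$ parts of $X_{h+1},\dots,X_m$, which is a contradiction.
\end{proof}

To finish the step, let $L'$ be $L$ with $X_h$ removed. Replace $(D,L)$ by the tasks $(D',L')$, where $D'$ ranges over the components of $G[D\setminus B]$. We have $N(D')\subseteq N(D)\cup B$, and $N(D)$ avoids $X_h$, so (I2) follows from Claim~\ref{Absorb}. Property (I3) holds since $L'$ has length at most $s$. For $i<h$, the supernode $X_i$ keeps its position and gains no vertex. For $i>h$, it moves to position $i-1$. So (I4) follows from (I4) for $(D,L)$ and the first inequality in \eqref{Growth}.

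\medskip
In both steps, each new task has a smaller value of $2|D|+|L|$ than the task it replaces. Hence the construction terminates, and every vertex is then assigned. From now on, parts, arms and supernodes are the final ones. Let $\PP$ be the set of parts. By (I1), $\PP$ is a connected partition of $G$.

\section{Analysis of the Partition}
\label{Analysis}

We first bound the spread.

\begin{claim}
\label{Spread}
$\PP$ has spread at most $8ps^2+1$.
\end{claim}

\begin{proof}
Let $Z$ be a part of a supernode $X$. Its core is a vertical path with levels in one window, so any two vertices of $Z^0$ are at $\delta_{D(X)}$-distance at most $\sigma$. By (I1), all $u,v\in Z$ satisfy $\delta(u,v)\le\delta_{D(X)}(u,v)\le\sigma+2\rho=8ps^2+1$.
\end{proof}

The \defn{top} of a strand is the oldest supernode that meets it. The next claim is the purpose of the buffers. It corresponds to the buffer property in~\cite{CCLMST}.

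\begin{claim}
\label{Buffer}
Let $Q$ be a strand with top $X$. Then $Q\subseteq D(X)$, and $X\in L(Y)$ for every other supernode $Y$ that meets $Q$.
\end{claim}

\begin{proof}
By (I2), every vertex of $N(D(X))$ is in a supernode older than $X$. So $Q$ avoids $N(D(X))$. Since $Q$ meets $X\subseteq D(X)$, we have $Q\subseteq D(X)$.

The tasks form a rooted forest, in which the children of a task are the tasks that replace it. If neither of two tasks is an ancestor of the other, then their vertex-sets are disjoint. Let $v\in Q\cap Y$. Then $v\in D(X)\cap D(Y)$, and $X$ is older than $Y$. So the task that created $X$ is a proper ancestor of the task that created $Y$.

Suppose that $X\notin L(Y)$. Then $X$ was dropped at some task $(D,L)$ strictly between these two. Let $B$ be the buffer at this task, so $v\in D(Y)\subseteq D\setminus B$. No vertex of $D$ is assigned to $X$ at this task, and $X$ is on the list of none of its proper descendants. Hence $X\cap D=\varnothing$. Follow $Q$ from $v$ towards a vertex of $X$, and let $u$ be the first vertex outside $D$. By (I2), $u$ is in some member $X'$ of $L$. Now $X'\ne X$, since $X$ was not adjacent to $D$. Also $X'$ is not older than $X$, since $X$ is the top of $Q$. So $X'$ follows $X$ in $L$, and the strand $vQu$ shows that $v\in B$. This is a contradiction.
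\end{proof}

Applied to single edges, Claim~\ref{Buffer} shows that the older neighbours of each supernode are pairwise adjacent. So the quotient by the supernodes is indeed chordal.

The \defn{depth} of a strand $Q$ is the largest $k$ for which there are non-empty subpaths $Q=Q_1\supseteq Q_2\supseteq\dots\supseteq Q_k$ with distinct tops.

\begin{claim}
\label{Depth}
Every strand has depth at most $s+1$.
\end{claim}

\begin{proof}
Let $Q_1,\dots,Q_k$ be as above, and let $Y$ be the top of $Q_k$. Each $Q_i$ meets $Y$. By Claim~\ref{Buffer}, the tops of $Q_1,\dots,Q_{k-1}$ are all in $L(Y)$, which has length at most $s$.
\end{proof}

It remains to shorten strands. Given any partition $\PP'$ of a graph $G'$, define the \defn{cost} of a path in $G'$ to be $1$ plus the distance in $G'/\PP'$ between the parts containing its ends. If a path is split into vertex-disjoint subpaths by deleting edges, then its cost is at most the sum of their costs. The following lemma is used again in Section~\ref{Surfaces}.

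\begin{lem}
\label{Jump}
Let $Q$ be a path and let $c\ge0$. Let $A_1,\dots,A_n$ be disjoint unions of parts, such that any two distinct parts in the same $A_i$ that meet $Q$ are adjacent. If every subpath of $Q$ avoiding $A_1\cup\dots\cup A_n$ has cost at most $c$, then $Q$ has cost at most $(n+1)c+2n$.
\end{lem}

\begin{proof}
Follow $Q$ to its first vertex $u$ in $A_1\cup\dots\cup A_n$, if there is one. Say $u\in A_i$, and let $u'$ be the last vertex of $Q$ in $A_i$. The subpath $uQu'$ has cost at most $2$. Repeat this on the portion of $Q$ after $u'$, which avoids $A_i$. In the end, $Q$ is split into at most $n$ subpaths of cost at most $2$, and at most $n+1$ subpaths that avoid $A_1\cup\dots\cup A_n$.
\end{proof}

As in~\cite{DHSW,CCLMST}, we now split a path at the oldest supernode that it meets.

\begin{claim}
\label{Cost}
Every strand of depth at most $k$ has cost at most $c_k:=2(p+1)^k-2$ with respect to $\PP$.
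\end{claim}

\begin{proof}
We use induction on $k$. The case $k=0$ is vacuous. Let $Q$ be a strand of depth at most $k\ge1$, with top $X$. A subpath of $Q$ that avoids $X$ has depth at most $k-1$, and so has cost at most $c_{k-1}$. By Claim~\ref{Buffer}, $Q\subseteq D(X)$. So by Claim~\ref{TwoParts}, Lemma~\ref{Jump} applies to $Q$ and the arms of $X$. Thus $Q$ has cost at most $(p+1)c_{k-1}+2p=c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BlockingMinor}]
Any two vertices of a region are the ends of a strand. By Claims~\ref{Depth} and~\ref{Cost}, $\PP$ is $\ell$-blocking for $\RR$ with $\ell=c_{s+1}-1=2(p+1)^{s+1}-3$. By Claim~\ref{Spread}, its spread is at most $8ps^2+1$. Substituting $(s,p)=(t-2,t-3)$ gives (a), and substituting $(s,p)=(2,1)$ gives (b).
\end{proof}

\section{Graphs on Surfaces}
\label{Surfaces}

To prove Theorem~\ref{BlockingGenus}, we follow~\cite{DHSW} in deleting a few vertical paths to obtain a planar graph. The usual argument takes these paths from a breadth-first spanning tree. Our vertical paths need not fit together into a tree, so we choose them one at a time.

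\begin{lem}
\label{Planarise}
Let $G$ be a connected graph embedded in a surface $\Sigma$ of Euler genus at most $g$, where $g\ge1$. Fix a cover of $G$ and the layering of $V(G)$ from a vertex $r$. Then there are at most $2g$ disjoint vertical paths whose deletion leaves a planar graph.
\end{lem}

\begin{proof}
For $T\subseteq V(G)$, let $W(T)$ be the subspace of $H_1(\Sigma;\mathbb{Z}_2)$ spanned by the cycles of $G[T]$. Its dimension is at most $g$. For each vertex $v$, fix a vertical $v$--$r$ path $P_v$. For each edge $uv$, let $C_{uv}$ be the closed walk formed by $P_u$, $uv$ and $P_v$. Modulo $2$, every cycle is the sum of the walks $C_{uv}$ over its edges. So the classes $[C_{uv}]$ span $W(V(G))$.

Start with $T=\{r\}$. We keep $T$ connected. While $W(T)\ne W(V(G))$, choose an edge $uv$ with $[C_{uv}]\notin W(T)$. Obtain $T'$ from $T$ by adding the segment of $P_u$ before its first vertex in $T$. So $u,r\in T'$. If $[C_{uv}]\in W(T')$, then replace $T$ by $T'$. Otherwise, split $C_{uv}$ at its visits to $T'$, and close up each piece through a fixed spanning tree of $G[T']$. The classes of these closed walks sum to $[C_{uv}]$, so one of them is not in $W(T')$. The interior of the corresponding piece is a subpath of $P_u$ or $P_v$ that is disjoint from $T'$. Replace $T$ by the union of $T'$ and this subpath.

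Each iteration increases $\dim W(T)$, and adds at most two vertical paths disjoint from each other and from the earlier ones. In the first iteration, $r$ and the first added segment together form the vertical path $P_u$. So the final set $T$ is the union of at most $2g$ disjoint vertical paths.

Every cycle of $G-T$ is disjoint from $G[T]$. So it has zero intersection number modulo $2$ with every class in $W(T)=W(V(G))$. Hence the intersection form modulo $2$ vanishes on a regular neighbourhood of each component of $G-T$. The rank of this form is the Euler genus of the neighbourhood. Thus $G-T$ is planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BlockingGenus}]
We may assume that $G$ is connected and, by Theorem~\ref{BlockingMinor}(b), that $g\ge1$. Let $A_1,\dots,A_n$ be the paths given by Lemma~\ref{Planarise}, where $n\le2g$, and let $T$ be their union. The strands that avoid $T$ form a cover of the planar graph $G-T$. Apply Theorem~\ref{BlockingMinor}(b) to this cover. Extend the resulting partition to $G$ by making the vertices of $A_i$ at each level a part. The new parts are subpaths with $\delta$-diameter at most $1$. So the partition is connected and has spread at most $33$.

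Let $Q$ be a strand. Its levels differ by at most $1$, so any two parts of $A_i$ that it meets are adjacent. Each subpath of $Q$ avoiding $T$ has cost at most $14$. By Lemma~\ref{Jump}, $Q$ has cost at most $14(2g+1)+4g=32g+14$. Hence the partition is $(32g+13)$-blocking for $\RR$.
\end{proof}

\section{Infinite Graphs}
\label{Infinite}

Connectivity of parts can be lost in a limit, so we apply compactness to sketches instead of partitions.

\begin{lem}
\label{Compactness}
Let $\GG$ be a class of finite graphs closed under taking subgraphs, and let $S$ be a possibly infinite graph. If every finite induced subgraph of $S$ has an $(\ell,w)$-sketch in $\GG$, then $S$ has an $(\ell,w)$-sketch whose finite subgraphs are all in $\GG$.
\end{lem}

\begin{proof}
Obtain $S'$ from $S$ by replacing each edge by a path of length $2\ell$. For an equivalence relation $\sim$ on $V(S')$ and a subgraph $F$ of $S'$, let $F/{\sim}$ be the simple graph obtained from $F$ by identifying equivalent vertices. For finite $F$, call $\sim$ \defn{$F$-good} if $F/{\sim}\in\GG$ and
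\[\dist_S(x,y)\le(w+1)\big(\dist_{F/{\sim}}([x],[y])+1\big)\quad\text{for all }x,y\in V(S)\cap V(F).\]
This depends only on the restriction of $\sim$ to $V(F)$. An $F$-good relation is $F'$-good for every $F'\subseteq F$.

For each finite $F$ there is an $F$-good relation. Indeed, choose a finite induced subgraph $S_0$ of $S$ whose subdivision $S_0'$ contains $F$, and an $(\ell,w)$-sketch $J_0\in\GG$ of $S_0$ with map $\phi$. By (S1), $\phi$ extends to $V(S_0')$ so that adjacent vertices have equal or adjacent images. Declare two distinct vertices equivalent if they are in $S_0'$ and have the same image. Then $F/{\sim}$ is isomorphic to a subgraph of $J_0$, and the inequality follows from (S2) since $\dist_S\le\dist_{S_0}$.

The equivalence relations on $V(S')$ form a closed subset of the compact space $\{0,1\}^{V(S')\times V(S')}$. So some relation $\sim$ is $F$-good for every finite $F$. Let $J:=S'/{\sim}$, with the map $x\mapsto[x]$. Properties (S1) and (S3) hold by the definition of $S'$. Every finite subgraph of $J$ is contained in $F/{\sim}$ for all sufficiently large finite $F$. So it is in $\GG$, and applying this to a shortest path gives (S2).
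\end{proof}

\begin{thm}
\label{MainInfinite}
Let $t\ge4$, and let $S$ be a region intersection graph over a $K_t$-minor-free graph $G$, where both graphs may be infinite. Then $S$ is $(t^t,t^t)$-quasi-isometric to a graph whose finite subgraphs are all minors of $G$. Moreover, the conclusion of Theorem~\ref{MainLipschitz} holds for $S$.
\end{thm}

\begin{proof}
Given finitely many regions, choose a common vertex for each intersecting pair. Then shrink each region to a non-empty finite connected subgraph containing its chosen vertices. This shows that every finite induced subgraph of $S$ is a region intersection graph over a finite subgraph of $G$. So Lemma~\ref{Compactness} applies, where $\GG$ is the class of finite minors of $G$, and $\ell,w$ are as in the proof of Theorem~\ref{Main}. This proves the first assertion. The sketch is $K_t$-minor-free, because any $K_t$ minor appears in a finite subgraph. The proof of Lemma~\ref{SketchToLipschitz} does not use finiteness, so the second assertion follows.
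\end{proof}

\section{Reflections on Blocking Partitions}
\label{Reflections}

Our construction also yields blocking partitions in the original sense. Following~\cite{DHSW}, call a path \defn{clean} if it has at most one vertex in each part. By Claims~\ref{TwoParts} and~\ref{Buffer}, a clean strand has at most $2p$ vertices in its top. By induction on the depth, it has at most $c:=(2p+1)^{s+1}-1$ vertices in total. Now let the regions be all paths of length at most $c$. Then no path of length $c$ is clean, and each part lies in a ball of radius $c(8ps^2+1)$ in $G$. So the size of the parts is bounded in terms of the maximum degree. For planar graphs $c=26$, which recovers the planar blocking theorem of~\cite{DHSW} with $\ell=25$.

One cannot strengthen Theorem~\ref{BlockingMinor} by asking that each region meets boundedly many parts, even in trees. Take the complete $b$-ary tree of height $w+1$, with one region for each non-leaf vertex together with its children. In a connected partition with spread at most $w$, the part containing the root contains no leaf. A deepest vertex of this part and its children then lie in $b+1$ distinct parts.

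Also, the two bounds in Theorem~\ref{BlockingMinor}(a) cannot both be independent of $t$. Like the preceding example, the proof adapts an argument from~\cite{DHSW}.

\begin{prop}
For all integers $\ell,w\ge1$, there is a graph $G$ with a cover $\RR$ such that no connected partition of $G$ with spread at most $w$ is $\ell$-blocking for $\RR$.
\end{prop}

\begin{proof}
Let $d:=w(\ell+1)$. Erd\H{o}s and Sachs~\cite{ES} showed that there are $4$-regular graphs of arbitrarily large girth. Let $G$ be one with girth greater than $(2d+2)(\ell+1)$, say with $n$ vertices. Let $\RR$ consist of all paths of length at most $\ell+1$, and suppose that $\PP$ is a partition as in the statement.

Each part is a connected subset of a ball of radius $d$, so it induces a tree of diameter at most $2d$. Thus fewer than $n$ of the $2n$ edges lie inside parts, and the other edges contain a cycle. Let $Q$ be a subpath of this cycle with $\ell+1$ edges. Since $Q$ is a region, its ends are joined by a path $Q'$ that has at most $\ell$ edges between parts. So $Q'\ne Q$, and $Q'$ has length at most $\ell+2d(\ell+1)$. Then $Q\cup Q'$ contains a cycle shorter than the girth of $G$, which is a contradiction.
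\end{proof}

\section{Open Problems}
\label{OpenProblems}

In Theorem~\ref{BlockingMinor}(a) the spread is $O(t^3)$. The exponential loss in Theorem~\ref{Main} comes entirely from the recursion in Claim~\ref{Cost}.

\begin{open}
Does Theorem~\ref{Main} hold with constants polynomial in $t$?
\end{open}

Corollary~\ref{Contraction} moves all dependence on $M$ and $A$ into the additive error. It is natural to try to do the same with $t$.

\begin{open}
Are there an absolute constant $M$ and a function $f$ such that every region intersection graph over a $K_t$-minor-free graph is $(M,f(t))$-quasi-isometric to a $K_t$-minor-free graph?
\end{open}

Finally, our target graph excludes a minor because it is a minor of the host graph. So our method does not address the following more general question, which arises from the work of Georgakopoulos and Papasoglu~\cite{GP}.

\begin{open}
For every graph $H$, are there $t,M,A$ such that every graph with no induced $H$ minor is $(M,A)$-quasi-isometric to a $K_t$-minor-free graph?
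\end{open}

\end{document}
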